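# The Chern classes of ample stable bundles on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which moduli spaces of stable vector bundles on the projective plane, on Hirzebruch surfaces, and on del Pezzo surfaces of degree at least four contain an ample bundle. This answers a question of Coskun–Huizenga and Huizenga–Kopper, studied in rank two by Le Potier. On an arbitrary surface, we show that a general stable bundle with sufficiently ample determinant is ample if and only if $c_2<c_1^2$.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a smooth polarized projective surface with canonical class $K$. For $r\ge2$, let $M(r,D,c)$ be the moduli space of stable vector bundles of rank $r$ with determinant $D$ and $c_2=c$. When does it contain an ample bundle?

Let $\xi$ be the tautological quotient line bundle on $\mathbb P(E)$. Since $\xi^{r+1}=c_1(E)^2-c_2(E)$, a necessary condition is
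$$c<D^2 .$$
This is the inequality of Kleiman and Fulton–Lazarsfeld. Restriction to rational curves gives further necessary conditions.

### Previous results

Le Potier [LP] studied the problem in rank two on $\mathbb P^2$. Coskun and Huizenga [CH] classified the moduli spaces on $\mathbb P^2$ and $\mathbb F_e$ whose general member is globally generated, and raised the corresponding problem for ampleness. It is Question 1.1 of Huizenga and Kopper [HK], who obtained the best results known to me. On $\mathbb P^2$ and $\mathbb F_e$ they did three things:

* They found the obstructions coming from rational curves.
* They solved the problem when the general bundle is globally generated.
* Under the natural slope conditions, they showed that sufficiently large multiples of a stable Chern character are characters of ample bundles.

They left the full question open. On $\mathbb P^2$ with $c_1=d$, global generation of the general bundle forces $c<(d^2+3d)/2$, whereas the necessary condition is only $c<d^2$. Particular ample bundles have also been constructed by Gieseker [G], Beauville [B], and Liu–Wan [LW].

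### New results

On $\mathbb F_e$, let $F$ be a fibre and $S$ a section with $S^2=-e$. Define condition $(*)$ on $(r,D)$ as follows.

| Surface | Condition $(*)$ |
|---|---|
| $\mathbb P^2$ | $\deg D\ge r+2$ |
| $\mathbb F_0$ | $D\cdot F\ge r+1$ and $D\cdot S\ge r+1$ |
| $\mathbb F_e$, $e\ge1$ | $D\cdot F\ge r+1$ and $D\cdot S\ge r$ |
| del Pezzo, $4\le K^2\le7$ | $D\cdot\ell\ge r$ for every $(-1)$-curve $\ell$ |

A bundle is *strictly nef* if $\xi$ has positive degree on every curve. "Very general" means outside a countable union of proper closed subsets.

**Theorem A.** *Let $X$ be a surface in the table, with any polarization, and use either Gieseker or slope stability. Suppose that $M=M(r,D,c)$ is nonempty and is not the single point $\{T_{\mathbb P^2}\}$.*

1. *$M$ contains an ample bundle if and only if $(*)$ holds and $c<D^2$. In that case the general member of $M$ is ample.*
2. *If $(*)$ holds and $c=D^2$, the very general member of $M$ is strictly nef but not ample.*

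The excluded bundle $T_{\mathbb P^2}$ is ample, so part 1 answers [HK, Question 1.1] completely.

For example, stable rank two bundles on $\mathbb P^2$ with Chern classes $(d,c)$ exist exactly when $4c-d^2$ is positive and different from $4$. Hence ample stable ones exist exactly when $(d,c)=(3,3)$, or
$$d\ge4,\qquad d^2/4<c<d^2,\qquad 4c-d^2\ne4 .$$

The second result holds on every surface.

**Theorem B.** *Let $(X,H)$ be any smooth polarized projective surface, let $r\ge2$, and use slope stability. There is an integer $m$ with the following property. Suppose $D-mH$ is nef and $M(r,D,c)\neq\emptyset$. Then the ample bundles form a dense open subset of $M(r,D,c)$ if $c<D^2$, and there are none otherwise.*

The integer $m$ does not depend on $c$.

### Method

The starting point is Yasutake's construction of almost Fano bundles [Y, Proposition 2.6 and Example 2.13]. He takes an elementary transformation, in Maruyama's sense, of a trivial bundle along a divisor. The result is generated by sections away from the divisor, so its positivity can be checked on the divisor, and global generation is not needed.

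On a surface this produces nef bundles all the way to $c_2=c_1^2$. We exclude curves of $\xi$-degree zero by a dimension count in the Jacobian of the divisor, in the spirit of Nagata's argument for a square number of points in the plane. On rational surfaces we then pass to stable bundles through prioritary sheaves, as in [CH, HK].

We use freely that ampleness is open in families, and that an ample bundle tensored with a nef line bundle is ample [La].

## 2. Ample elementary transformations

Let $C\subset X$ be a smooth connected curve of genus $g$, and put $D=\mathcal O_X(C)$. Let $A$ be a line bundle of degree $c$ on $C$, generated by an $r$-dimensional subspace $V\subset H^0(A)$. Define a vector bundle $E=E_{A,V}$, often called a Lazarsfeld–Mukai bundle, by
$$0\to E^*\to V\otimes\mathcal O_X\to A\to0. \tag{1}$$
It has rank $r$, determinant $D$, and $c_2(E)=c$. Dualizing gives
$$0\to V^*\otimes\mathcal O_X\to E\to L\to0,\qquad L=D|_C\otimes A^{-1}. \tag{2}$$
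Thus $V^*$ gives $r$ sections of $\xi$. Their common zero scheme is the curve $C'=\mathbb P(L)\cong C$, and
$$\xi\cdot C'=\deg L=D^2-c .$$

Suppose $c\ge g+r-1$. Let $\mathbb G$ be the variety of pairs $(A,V)$ with $\deg A=c$, $H^1(A)=0$, and $V\subset H^0(A)$ of dimension $r$. It is a Grassmann bundle over a nonempty open subset of $\operatorname{Pic}^c(C)$, so it is irreducible.

Special line bundles of degree $c-1$ form a family of dimension at most $2g-1-c\le g-2$. So for general $A$ we have $H^1(A(-p))=0$ for all $p\in C$, and $A$ is base point free. Since $r\ge2$, the space $V$ generates $A$ for general $(A,V)\in\mathbb G$.

**Theorem 2.1.** *Let $H$ be very ample, let $q=h^1(\mathcal O_X)$, and put $n=r+q$. Assume that*
$$D-nH\ \text{is nef},\qquad K+D-(n-1)H\ \text{is globally generated}. \tag{3}$$
*Let $c\ge g+r-1$, and let $(A,V)\in\mathbb G$ be very general. Then $\xi$ has positive degree on every integral curve in $\mathbb P(E_{A,V})$ other than $C'$. If $c<D^2$, then $E_{A,V}$ is ample.*

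Call an effective divisor $Z$ on $C$ *bad* if there are distinct points $p_1,\dots,p_k$ in its support and positive integers $m_1,\dots,m_k$ such that

* $\sum_i\operatorname{mult}_{p_i}Z\ge n$, and
* $\mathcal O_C(\sum m_ip_i)$ is the restriction of a line bundle on $X$.

**Lemma 2.2.** *Assume (3). The bad divisors of degree $c$ lie in a countable union of subvarieties of codimension at least $r$ in the symmetric product $C^{(c)}$.*

*Proof.* Any set of at most $n$ distinct points imposes independent conditions on $|(n-1)H|$. By (3) the same holds for $|K+D|$. By adjunction, any set of at most $n$ distinct points of $C$ imposes independent conditions on $|K_C|$.

Fix $k$, the integers $m_i$, and the multiplicities $n_i=\operatorname{mult}_{p_i}Z\geq 1$. There are countably many choices. On the variety of $k$-tuples of distinct points, consider the map
$$\alpha(p_1,\dots,p_k)=\mathcal O_C\Big(\sum m_ip_i\Big)\in\operatorname{Pic}(C).$$
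Its codifferential is
$$H^0(K_C)\to\bigoplus_i K_C|_{p_i},\qquad \omega\mapsto(m_i\,\omega(p_i))_i .$$
This has rank at least $\min(k,n)$ at every point. So every fibre of $\alpha$ has dimension at most $k-\min(k,n)$.

The image of $\operatorname{Pic}(X)$ in $\operatorname{Pic}(C)$ is a countable union of subvarieties of dimension at most $q$. Therefore the admissible tuples lie in countably many varieties of dimension at most $q+k-\min(k,n)$.

Write $Z=\sum n_ip_i+Z'$. Since $\sum n_i\ge\max(k,n)$, the divisor $Z'$ depends on at most $c-\max(k,n)$ parameters. The total number of parameters is at most
$$q+k-\min(k,n)+c-\max(k,n)=c+q-n=c-r.\qquad\square$$

**Lemma 2.3.** *Assume (3), and let $V$ generate $A$. If an integral curve in $\mathbb P(E_{A,V})$ other than $C'$ has $\xi$-degree at most zero, then $\operatorname{div}(v)$ is bad for some nonzero $v\in V$.*

*Proof.* Let $B$ be the normalization of the curve, $f:B\to X$ the induced map, and $f^*E\to\xi_B$ the tautological quotient. The map $f$ is nonconstant, because $\xi$ is ample on the fibres of $\mathbb P(E)\to X$.

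As the curve is not $C'$, the composite $V^*\otimes\mathcal O_B\to f^*E\to\xi_B$ is nonzero. Hence $\xi_B\cong\mathcal O_B$, and the composite is given by a constant vector $0\ne v\in V$. Dually, $v:\mathcal O_B\to V\otimes\mathcal O_B$ factors through $f^*E^*$. By (1),
$$f^*v=0\quad\text{in } f^*A, \tag{4}$$
where $A$ is regarded as a sheaf on $X$.

Put $\Gamma=f(B)$. Since $v$ is a nonzero section of $A$, (4) shows that $\Gamma\ne C$.

Let $p\in\Gamma\cap C$ and $n_p=\operatorname{mult}_p\operatorname{div}(v)$. Choose local coordinates $x,y$ at $p$ with $C=\{y=0\}$ and with $x$ not identically zero on any branch of $\Gamma$. In a suitable trivialization of $A$ we have $v=x^{n_p}$. At each $b\in f^{-1}(p)$, condition (4) says that
$$n_p\operatorname{ord}_b x\ge\operatorname{ord}_b y>0 .$$
Thus $n_p\ge1$, and $\operatorname{ord}_b y\le n_p\min(\operatorname{ord}_b x,\operatorname{ord}_b y)$. Summing over $b$ and using that $H$ is very ample, we get
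$$(\Gamma\cdot C)_p\le n_p\operatorname{mult}_p\Gamma\le n_p\,(H\cdot\Gamma).$$
Summing over $p$ and using (3), we get
$$n\,(H\cdot\Gamma)\le D\cdot\Gamma\le\Big(\sum_{p\in\Gamma\cap C}n_p\Big)(H\cdot\Gamma).$$
Hence $\sum n_p\ge n$. Finally, $\mathcal O_C\big(\sum_p(\Gamma\cdot C)_p\,p\big)=\mathcal O_X(\Gamma)|_C$. So $\operatorname{div}(v)$ is bad. $\square$

*Proof of Theorem 2.1.* Let $I$ be the variety of triples $(A,V,[v])$ with $(A,V)\in\mathbb G$ and $0\neq v\in V$. The map $I\to C^{(c)}$ given by $\operatorname{div}(v)$ is a Grassmann bundle over the open set of nonspecial divisors. By Lemma 2.2, the triples with $\operatorname{div}(v)$ bad lie in countably many subvarieties of codimension at least $r$ in $I$.

The fibres of $I\to\mathbb G$ have dimension $r-1$, so none of these subvarieties dominates $\mathbb G$. Lemma 2.3 now gives the first assertion.

Suppose $c<D^2$. Then $\xi$ is positive on every curve. We show by induction on dimension that $\xi^{\dim W}\cdot W>0$ for every positive-dimensional subvariety $W\subset\mathbb P(E)$.

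If $\dim W\ge2$, then $W\not\subset C'$, so some section of $\xi$ does not vanish identically on $W$. Its divisor on $W$ is nonzero, since $\xi$ is positive on the curves in $W$. The inductive hypothesis applies to the components of this divisor and gives the claim. By the Nakai–Moishezon criterion, $\xi$ is ample. $\square$

## 3. Proof of Theorem A

### 3.1. Necessity

Let $E\in M$ be ample. We have seen that $c<D^2$. Also $D\cdot R\ge r$ for every smooth rational curve $R$, because every summand of $E|_R$ has positive degree.

If $D\cdot F=r$ on $\mathbb F_e$, then $E(-S)$ is trivial on every fibre. It is then pulled back from $\mathbb P^1$, so it is decomposable, which contradicts stability. This applies to both rulings of $\mathbb F_0$.

On $\mathbb P^2$, an ample stable bundle of rank $r\ge2$ and degree at most $r+1$ is $T_{\mathbb P^2}$, by [HK, Proposition 3.1]. Thus $(*)$ is necessary.

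### 3.2. Setup for sufficiency

From now on assume $(*)$. Define a very ample class $H$, unrelated to the polarization, and a class $F$ as follows.

* On $\mathbb P^2$, both are the class of a line.
* On $\mathbb F_e$, $F$ is the fibre and $H=S+(e+1)F$. If $e=0$, label the rulings so that $D\cdot F\le D\cdot S$.
* On a del Pezzo surface with $4\le K^2\le 7$, $H=-K$, and $F$ is the fibre class of a conic bundle, chosen to minimize $D\cdot F$.

Nef line bundles on these surfaces are globally generated. Condition $(*)$ implies that $D-rH$ and $K+D-(r-1)H$ are nef. Thus (3) holds, and $D$ is very ample. Also $D\cdot F\ge r$.

Fix a smooth curve $C\in|D|$, of genus $g$. For a bundle $E$ with invariants $(r,D,c)$, Riemann–Roch gives
$$\chi(E(K+F))=g-1+D\cdot F-c. \tag{5}$$

A torsion-free sheaf $E$ is *prioritary* if $\operatorname{Ext}^2(E,E(-F))=0$. If $E\in M$ and $-K-R$ is effective and nonzero, then semistability gives
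$$\operatorname{Ext}^2(E,E(-R))=\operatorname{Hom}(E,E(K+R))^*=0. \tag{6}$$
In particular, members of $M$ are prioritary. We use two known results.

**(I) Irreducibility** ([HiL] for $\mathbb P^2$, [W] otherwise). The stack of prioritary sheaves with fixed rank $r\geq2$ and fixed Chern classes is smooth and irreducible.

**(II) Weak Brill–Noether.** Let $N$ be a line bundle and put $\nu=D/r+N$. For general $E\in M$, the bundle $E\otimes N$ has at most one nonzero cohomology group in each of the following cases:

* on $\mathbb P^2$, always [GH];
* on $\mathbb F_e$, if $\nu\cdot F>-1$ and $\nu\cdot S\ge-1$ [CH, Theorem 3.1];
* on a del Pezzo surface of degree at least $4$, if $\nu$ is nef [LZ, Theorem 1.2].

### 3.3. The range $g-1+D\cdot F\le c<D^2$

Here $c\ge g+r-1$, so the very general $E=E_{A,V}$ is ample by Theorem 2.1.

Since $A$ is general and $\deg A(-F)\ge g-1$, we have $H^1(A(-F))=0$. Also $H^2(\mathcal O_X(-F))=0$. So (1) gives $H^2(E^*(-F))=0$. Now tensor (2) with $E^*(-F)$. As $L$ is supported on a curve, we obtain
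$$H^2(E^*\otimes E(-F))=0 .$$
Thus $E$ is prioritary. This computation does not use $c<D^2$.

The ample bundles and the stable bundles therefore form nonempty open substacks of the irreducible stack in (I). Hence the general member of $M$ is ample.

### 3.4. The range $c<g-1+D\cdot F$

In this range the general bundle turns out to be globally generated, so on $\mathbb P^2$ and $\mathbb F_e$ this is the situation of [HK]. We give one argument covering all our surfaces. Let $\mathcal N$ be the set of classes of integral curves with nonnegative self-intersection.

**Step 1: $D\cdot\Gamma\ge D\cdot F$ for all $\Gamma\in\mathcal N$.**

This is clear on $\mathbb P^2$ and $\mathbb F_e$. On a del Pezzo surface, write $\Gamma=ah-\sum_{i=1}^s b_ie_i$ with $b_1\ge\dots\ge b_s\ge0$, using a blow-down to $\mathbb P^2$ that minimizes $a$. Here $2\le s\le5$.

We have $a\ge b_1+b_2+b_3$. For $s\ge3$ this holds because otherwise a quadratic transformation would lower $a$. For $s=2$ we set $b_3=0$, and it follows from nefness.

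So $\Gamma$ is a nonzero combination, with nonnegative integer coefficients, of the classes
$$h,\qquad h-e_1,\qquad 2h-e_1-e_2,\qquad 3h-e_1-\dots-e_i\quad(3\le i\le s).$$
Each of these is the conic class $h-e_1$ plus an effective or zero class. The claim follows from the choice of $F$.

**Step 2: for very general $E\in M$,**
$$H^1(E(K+\Gamma))=0\quad\text{for all }\Gamma\in\mathcal N. \tag{7}$$

By Riemann–Roch, (5), and Step 1,
$$\chi(E(K+\Gamma))=\chi(E(K+F))+D\cdot(\Gamma-F)+r\,p_a(\Gamma)>0 .$$
By $(*)$, the class $\nu=D/r+K+\Gamma$ satisfies the hypothesis of (II). As $\mathcal N$ is countable, (7) follows.

**Step 3: restrictions to rational curves.**

Let $R$ be the curve $S$, a $(-1)$-curve, or a smooth member of $|F|$. Then (6) applies. So a complete family of bundles in $M$ restricts to a complete family on $R\cong\mathbb P^1$. In such a family, the locus with a given splitting type $G$ has codimension $h^1(\mathcal End\,G)$.

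In particular, $E|_R$ is balanced for general $E$. As $D\cdot R\ge r$, the general $E$ is ample on $S$ and on each of the finitely many $(-1)$-curves.

Fix a pencil in $|F|$. A bundle $G$ on $\mathbb P^1$ of rank $r$ and degree at least $r$ that is not globally generated has a summand of degree $\le-1$ and one of degree $\ge2$. Hence $h^1(\mathcal End\,G)\ge2$. Since the pencil is one-dimensional, the general $E$ is globally generated on all of its smooth members.

A singular member is a union of two $(-1)$-curves meeting transversally in one point. The bundle $E$ is globally generated on both components, hence on their union.

**Step 4: the very general $E$ is globally generated.**

By Step 3 it suffices to show that $H^1(E(-F))=0$. On $\mathbb P^2$ and on our del Pezzo surfaces, $-K-F\in\mathcal N$, so this is a case of (7). On $\mathbb F_e$ it follows from (7), the ampleness of $E|_S$, and the sequence
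$$0\to E(K+H)\to E(-F)\to E(-F)|_S\to0 .$$

**Step 5: this $E$ is ample.**

Gieseker's lemma [La, Proposition 6.1.7] says that a globally generated bundle that is not ample has a trivial quotient on some integral curve $\Gamma$. Suppose $E$ has one, so that $H^0(E^*|_\Gamma)\ne0$. By Step 3, $\Gamma$ is not a negative curve, so its class lies in $\mathcal N$.

But $H^0(E^*)=0$ by stability, and $H^1(E^*(-\Gamma))=0$ by (7) and Serre duality. Hence $H^0(E^*|_\Gamma)=0$, a contradiction.

By openness and (I), the general member of $M$ is ample. This proves part 1 of Theorem A.

### 3.5. The boundary $c=D^2$

No member of $M$ is ample, so §3.4 shows that $c\ge g-1+D\cdot F$. Let $E_0=E_{A,V}$ be very general. It is prioritary by §3.3. By Theorem 2.1 it is nef, and $C'$ is the only integral curve of $\xi$-degree zero.

We have $g\ge2$, since two points impose independent conditions on $|K_C|$. As $A$ is very general, $L$ is a non-torsion line bundle of degree zero.

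In any family, the bundles that are not strictly nef form a countable union of closed subsets, by properness of relative Hilbert schemes. By (I), it is therefore enough to find one strictly nef prioritary deformation of $E_0$.

**Choice of deformation.** Consider the maps induced by (2):
$$\operatorname{Ext}^1(E_0,E_0)\to V\otimes H^1(E_0)\to V\otimes H^1(L).$$
The cokernel of the first embeds in $\operatorname{Ext}^2(L,E_0)=\operatorname{Hom}(E_0,L\otimes K)^*$. This vanishes because $E_0$ is nef and $K\cdot D<0$. The second map is onto because $H^2(\mathcal O_X)=0$.

Since $h^1(L)=g-1>0$, we may choose $\kappa\in\operatorname{Ext}^1(E_0,E_0)$ with nonzero image $\bar\kappa\in V\otimes H^1(L)$. By smoothness of the stack, $\kappa$ is the Kodaira–Spencer class of a family $\mathcal E$ of prioritary bundles over a smooth pointed curve $(T,0)$.

The curve $C'\subset\mathbb P(E_0)$ is the zero scheme of a regular section of $V\otimes\xi$. So its conormal bundle $Q$ in $\mathbb P(\mathcal E)$ is an extension
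$$0\to\mathcal O_{C'}\to Q\to V^*\otimes L^{-1}\to0. \tag{8}$$
Local lifts of the section give local splittings of (8). Their differences represent the obstruction to lifting the section to first order, restricted to $C'$. So the class of (8) is $\pm\bar\kappa$, and (8) does not split. Also $Q$ is nef, being an extension of nef bundles.

**Some $\mathcal E_t$ is strictly nef.** Suppose not. The relative Hilbert scheme has countably many components. Hence there is an integral closed surface $W\subset\mathbb P(\mathcal E)$, dominating $T$, whose fibres have $\xi$-degree at most zero. Its fibre over $0$ must be supported on $C'$.

Choose a resolution $\Sigma\to W$ on which the ideal of $C'$ generates an invertible ideal $\mathcal O_\Sigma(-Z)$. The support of $Z$ is the whole fibre $\Sigma_0$.

For each component $B$ of $\Sigma_0$, the line bundle $\mathcal O_B(-Z)$ is a quotient of the pullback of $Q$. Thus $Z\cdot B\le0$. Since $Z\cdot\Sigma_0=0$, all these numbers vanish. By Zariski's lemma, $Z$ is a rational multiple of $\Sigma_0$ on each connected component of $\Sigma_0$. So every $\mathcal O_B(-Z)$ is torsion.

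Take a component $B$ dominating $C'$, normalize it, and pass to a finite cover trivializing this torsion bundle. We obtain a finite map $w:B'\to C'$ of smooth connected curves and a surjection $w^*Q\to\mathcal O_{B'}$.

The line bundle $w^*L$ is nontrivial of degree zero, so $\operatorname{Hom}(w^*L^{-1},\mathcal O_{B'})=0$. The surjection is therefore nonzero on the subbundle $\mathcal O_{B'}\subset w^*Q$, and it splits the pullback of (8). But $H^1(L)\to H^1(w^*L)$ is injective, by the trace map. So (8) splits, a contradiction.

This completes the proof of Theorem A. $\square$

## 4. Proof of Theorem B

Replacing $H$ by a multiple, we may assume that it is very ample and that $|H|$ contains a smooth curve $Y$ of genus $\gamma\ge2$. Write $x\preceq y$ if $y-x$ is nef. Put
$$\Delta=2rc-(r-1)D^2 .$$
This is unchanged when a bundle is twisted by a line bundle. The inequality $c<D^2$ is equivalent to $\Delta<(r+1)D^2$.

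**Lemma 4.1.** *There is $m_1>0$ such that $M(r,D,c)$ contains an ample bundle whenever $D\succeq m_1H$ and $2D^2\le\Delta<(r+1)D^2$.*

*Proof.* By Kodaira vanishing and Castelnuovo–Mumford regularity, $K+3H+N$ is globally generated for every nef line bundle $N$. So we can choose $m_1$ such that $D\succeq m_1H$ implies all of the following:

* condition (3) holds;
* $D-H$ is very ample and $H^1(\mathcal O_X(D-H))=0$;
* $D\succeq r(K+2H)$ and $D\cdot H\ge2r\gamma$.

Let $g$ be the genus of a smooth member of $|D|$. The inequality $\Delta\ge2D^2$ gives
$$2rc\ge(r+1)D^2\ge rD^2+r(K+2H)\cdot D .$$
Hence $c\ge g-1+D\cdot H\ge g+r-1$.

Choose a stable bundle $G$ on $Y$ of rank $r$ and determinant $D|_Y$. Its slope is at least $2\gamma$, so it is globally generated. A general map $\mathcal O_Y^r\to G$ therefore degenerates along a reduced divisor $P$ in the linear system of $D|_Y$. Dualizing gives
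$$0\to G^*\to\mathcal O_Y^r\xrightarrow{\ \lambda\ }\mathcal O_P\to0 .$$

The equation of $P$ lifts to a section of $D$, because $H^1(\mathcal O_X(D-H))=0$. A general lift defines a curve $C$ that is smooth away from $P$, by Bertini's theorem. It is also smooth at $P$, since $C\cap Y=P$ is reduced. It is connected because $D$ is ample. We apply §2 to this curve.

Consider the following open condition on $(A,V)\in\mathbb G$: the map $V\otimes\mathcal O_Y\to A|_P$ is surjective with stable kernel. We claim that it is nonempty.

For general $A$ we have $H^1(A(-P))=0$, because $c-D\cdot H\ge g-1$. So $H^0(A)\to H^0(A|_P)$ is onto. After identifying $A|_P$ with $\mathcal O_P$, the map $\lambda$ lifts to an element of $\operatorname{Hom}(\mathbb C^r,H^0(A))$. By openness of stability, a general element of this vector space also induces a surjection onto $A|_P$ with stable kernel. A general element is injective, which proves the claim.

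Now take $(A,V)$ very general. Then $E=E_{A,V}$ is ample by Theorem 2.1. Restricting (1) to $Y$ identifies $E^*|_Y$ with the stable kernel above. A bundle whose restriction to a smooth curve in $|H|$ is stable is itself slope stable. $\square$

We now cover all large discriminants by twisting.

**Lemma 4.2.** *There is $m_0$ such that $M(r,D,c)$ contains an ample bundle whenever $D\succeq m_0H$ and $2m_0^2H^2\le\Delta<(r+1)D^2$.*

*Proof.* The lattice $r\operatorname{Num}(X)$ has a bounded fundamental domain in $N^1(X)_{\mathbb R}$. So there is an integer $b>0$ such that, for every real class $x$, every coset of $r\operatorname{Pic}(X)$ contains a line bundle $D'$ with
$$x-bH\preceq D'\preceq x+bH .$$
Put $m_0=m_1+21b$. For $0\le t\le1$, let
$$x(t)=(m_0-b)H+t(D-m_0H).$$
Choose $D(t)\in D+r\operatorname{Pic}(X)$ as above for the class $x(t)$, taking $D(1)=D$. Then
$$m_1H\preceq D(t)\preceq D,\qquad D(0)\preceq m_0H,\qquad \tfrac{19}{20}x(t)\preceq D(t)\preceq\tfrac{21}{20}x(t).$$

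Self-intersection is monotone for $\preceq$ on nef classes. The function $x(t)^2$ is positive and continuous, and $(21/19)^2<3/2$. So a fine enough partition of $[0,1]$ gives line bundles $D_0=D(0),D_1,\dots,D_k=D$ with
$$D_0^2\le m_0^2H^2,\qquad D_{j+1}^2\le\tfrac32D_j^2 .$$

Let $j$ be the largest index with $2D_j^2\le\Delta$. Then $\Delta<(r+1)D_j^2$. For $j=k$ this is the hypothesis, and for $j<k$ it follows from $\Delta<2D_{j+1}^2\le3D_j^2$.

Write $D=D_j+rN$, where $N$ is a nef line bundle. Twisting the invariants $(r,D,c)$ by $-N$ gives integral invariants $(r,D_j,c')$ with the same $\Delta$. By Lemma 4.1 there is an ample stable bundle $E'$ with these invariants. Then $E'\otimes N$ is an ample member of $M(r,D,c)$. $\square$

*Proof of Theorem B.* The group $\operatorname{Pic}(X)/r\operatorname{Pic}(X)$ is finite, since $\operatorname{Pic}^0(X)$ is divisible. Fix representatives $Q_1,\dots,Q_s$.

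By the theorem of Gieseker–Li and O'Grady [HuL, Theorem 9.4.3], the moduli space with fixed rank and determinant is irreducible when $\Delta$ is large. Apply this to each $Q_i$ and twist. We obtain $\Delta_0\ge2m_0^2H^2$, independent of $D$, such that $M(r,D,c)$ is irreducible whenever $\Delta\ge\Delta_0$.

Suppose $\Delta\ge\Delta_0$, $D\succeq m_0H$, and $c<D^2$. By Lemma 4.2 the ample locus is nonempty. It is open, hence dense.

It remains to treat $\Delta<\Delta_0$. The stable bundles $G$ of rank $r$ with determinant among the $Q_i$ and with $\Delta<\Delta_0$ form a bounded family, by Bogomolov's inequality and [HuL, Theorem 3.3.7]. So there is an integer $a$ such that $G(aH)$ is ample for all of them.

Choose $m\ge m_0$ with $mH\succeq Q_i+raH$ for all $i$. If $D\succeq mH$, write $D=Q_i+rN$. Then $N\succeq aH$. Every member of $M(r,D,c)$ with $\Delta<\Delta_0$ has the form $G\otimes N$, and is therefore ample.

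Since $c<D^2$ is always necessary for ampleness, the theorem follows. $\square$

## References

[B] A. Beauville, *An ampleness criterion for rank 2 vector bundles on surfaces*, arXiv:1806.00243.

[CH] I. Coskun, J. Huizenga, *Brill–Noether theorems and globally generated vector bundles on Hirzebruch surfaces*, Nagoya Math. J. 238 (2020); arXiv:1705.08460.

[G] D. Gieseker, *p-ample bundles and their Chern classes*, Nagoya Math. J. 43 (1971).

[GH] L. Göttsche, A. Hirschowitz, *Weak Brill–Noether for vector bundles on the projective plane*, in Algebraic Geometry (Catania 1993/Barcelona 1994), Dekker, 1998, 63–74.

[HiL] A. Hirschowitz, Y. Laszlo, *Fibrés génériques sur le plan projectif*, Math. Ann. 297 (1993).

[HK] J. Huizenga, J. Kopper, *Ample stable vector bundles on rational surfaces*, arXiv:2102.05585.

[HuL] D. Huybrechts, M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

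[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I, II*, Springer, 2004.

[LP] J. Le Potier, *Stabilité et amplitude sur $\mathbb P_2(\mathbb C)$*, in Vector Bundles and Differential Equations (Nice 1979), Progr. Math. 7, Birkhäuser, 1980.

[LW] K. Liu, X. Wan, *Stable ample vector bundles without semipositive Kobayashi curvature*, arXiv:2609.37309.

[LZ] D. Levine, S. Zhang, *Brill–Noether and existence of semistable sheaves for del Pezzo surfaces*, arXiv:1910.14060.

[W] C. Walter, *Irreducibility of moduli spaces of vector bundles on birationally ruled surfaces*, in Algebraic Geometry (Catania 1993/Barcelona 1994), Dekker, 1998.

[Y] K. Yasutake, *On the classification of rank 2 almost Fano bundles on projective space*, arXiv preprint, 2010.
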